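\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lin}{^{\mathrm{lin}}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Un}{\operatorname{Un}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\widehat{\mathbf{Cat}}}
\newcommand{\An}{\mathbf{An}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\PrL}{\mathbf{Pr}^{\mathrm{L}}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\coCart}{\mathbf{coCart}}
\newcommand{\LFib}{\mathbf{LFib}}
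\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathbf M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\pend}{\unskip\nobreak\hfill$\triangleleft$}

\title{A short proof of the monoidal Grothendieck construction for $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramzi proved that un/straightening is a $\Cat$-linear equivalence of lax symmetric monoidal functors between $\C\mapsto\Fun(\C,\Cat)$, with the structure coming from the universal property of presheaves, and $\C\mapsto\coCart_\C$. We give a short proof. The point is that the first functor unstraightens to a symmetric monoidal $\infty$-category which is cartesian, and that this can be checked over the terminal category. The proof does not assume coherent naturality of the Yoneda embedding or of un/straightening. It also shows that the equivalence is unique.
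\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Overview}

For a small $\infty$-category $\C$, Lurie's unstraightening functor is an equivalence
\[
\Un_\C:\Fun(\C,\Cat)\xrightarrow{\ \simeq\ }\coCart_\C .
\]
Each side is a lax symmetric monoidal functor of $\C$. On the left, the universal property of presheaves gives such a functor $P(\C)=\Fun(\C,\An)\otimes\Cat$, which is responsible for Day convolution (Definition~\ref{def:P}). On the right, products of fibrations give such a functor $Q(\C)=\coCart_\C$ (Definition~\ref{def:Q}). The purpose of this note is to give a simpler proof that the two agree. This is the main theorem of \cite{Ram22}, to which we add a uniqueness clause.

\begin{thmx}\label{thm:A}
The functors $\Un_\C$ are the components of an equivalence $P\simeq Q$ of lax symmetric monoidal functors $\Cat\to\CAT$, and the anima of such equivalences is contractible.

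This equivalence is $\Cat$-linear. It lifts to an equivalence of lax symmetric monoidal functors with values in $\Mod_\Cat(\PrL)$, and hence in $\Mod_\Cat(\CAT)$.
\end{thmx}

There are two steps. First, the underlying functor of $P$ is rigid: an identification with it that is natural up to homotopy is coherently natural in a unique way. The unstraightening of $P$ is therefore the category $\coCart$ of all coCartesian fibrations, which thereby acquires a tensor product $\boxtimes$. Second, the resulting map $X\boxtimes Y\to X\times Y$ is an equivalence. Since cartesian monoidal structures are unique, this proves the theorem.

As in \cite{Ram22}, evaluating on algebras and restricting to anima give the following consequences.

\begin{thmx}\label{thm:B}
For an $\infty$-operad $\Oo$ and an $\Oo$-monoidal $\infty$-category $\C$, unstraightening refines to a $\Cat$-linear $\Oo$-monoidal equivalence $\Fun(\C,\Cat)\simeq\coCart_\C$. The source carries Day convolution. The target is the suboperad of $(\Cat_{/\C})^\otimes$ whose objects are coCartesian fibrations and whose operations preserve coCartesian edges in each variable.
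\end{thmx}

\begin{corx}\label{cor:C}
Unstraightening restricts to an equivalence $\Fun(\C,\An)\simeq\LFib_\C$ of symmetric monoidal functors $\Cat\to\PrL$. In particular, it gives an $\Oo$-monoidal equivalence $\Fun(X,\An)\simeq\An_{/X}$ for each $\Oo$-algebra $X$ in $\An$.
\end{corx}

\subsection*{Relation to other work}

The proof in \cite{Ram22} builds a monoidal Yoneda transformation $\C\op\to\coCart_\C$ and then extends it along the universal property of $P$. It uses:
\begin{itemize}
\item the description of the universal fibration by representable left fibrations \cite[Corollary 6.4]{CH};
\item coherent naturality of the Yoneda embedding \cite{HHLN,Ram23} and of un/straightening \cite[Appendix A]{GHN};
\item a proof that arbitrary coCartesian edges of $\coCart\to\Cat$ are stable under products;
\item a separate proof that each $\Un_\C$ is $\Cat$-linear.
\end{itemize}
None of these is an input here. We only need to multiply coCartesian edges that start over the terminal category, and these are given by slices.

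Both of our steps have antecedents. Proposition~\ref{prop:rigid} adapts the argument of \cite[Theorem 2.2]{Ram23} from endofunctors of $\Cat$ to functors $\Cat\to\PrL$. The idea of combining density of $\Delta$ with the Barwick--Kan theorem comes from there.

The use of cartesian products in the total category goes back to \cite{MV}, \cite{Heine} and \cite[Section 6]{CH}, and it also underlies Hinich's model of the Day convolution operad \cite{Hin20,Win}. In \cite[Remark 3.16]{Ram22} it is observed that the theorem would be immediate if the structure on $\Fun(-,\Cat)$ were \emph{defined} by such products. The comparison with the structure coming from the universal property is singled out there as the real content. Our contribution is Proposition~\ref{prop:cart}, which makes that comparison directly.

\subsection*{Philosophy}

A guiding principle of \cite{Ram22} is that being cartesian is a property of a monoidal structure. There it is applied to construct $Q$. We apply it to recognize $P$. All monoidal coherences are then supplied by a uniqueness theorem, and what remains is to invert a single natural map.

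\subsection*{Outline}

Section~\ref{sec:rec} states the standard results we use and defines $P$ and $Q$. Section~\ref{sec:rigid} compares their underlying functors. Section~\ref{sec:meta} proves Theorem~\ref{thm:A}, and Section~\ref{sec:macro} deduces the other two statements.

\subsection*{Conventions}

From now on, categories and operads are $\infty$-categories and $\infty$-operads. We write $\An$, $\Cat$ and $\CAT$ for the categories of anima, small categories and large categories, each with its cartesian monoidal structure. We regard $(\PrL)^\otimes$ as the suboperad of $\CAT^\times$ given by presentable categories and functors preserving colimits in each variable. Thus $\Cat$ is a commutative algebra in $\PrL$. Morphisms in $\coCart_\C$ are required to preserve coCartesian edges, and $\LFib_\C$ is its full subcategory of left fibrations. Results stated for small categories are also used in larger universes.

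\section{Recollections and the two monoidal structures}\label{sec:rec}

Nothing in this section is new. Apart from basic category theory, we use the following five facts.

\begin{enumerate}
\item[(R1)] The functor $\Un_\C$ is an equivalence. For each individual $f:\C\to\D$, unstraightening carries restriction along $f$ to pullback along $f$, up to equivalence of functors \cite[Theorem 3.2.0.1, Proposition 3.2.1.4]{HTT}.

\item[(R2)] Let $\B$ be symmetric monoidal. Lax symmetric monoidal functors $F:\B\to\CAT$ are equivalent to coCartesian fibrations of operads $q^\otimes:\E^\otimes\to\B^\otimes$, compatibly with un/straightening of the underlying functors \cite[Proposition 2.4.1.7]{HA}, \cite[Proposition A.2.1]{Hin15}. This is the usual dictionary between algebras in $\CAT$ and monoidal categories, and it is needed just to define $Q$.

Here $\E$ and $q$ are symmetric monoidal. The tensor product restricts on fibers to the structure maps $F(b)\times F(b')\to F(b\otimes b')$, and the fiber over the unit is the commutative algebra $F(\mathbf 1)$. If $u$ and $v$ are $q$-coCartesian edges, so is $u\otimes v$: in the square in $\E^\otimes$ relating $(u,v)$ to $u\otimes v$, the other three sides are $q^\otimes$-coCartesian.

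\item[(R3)] A symmetric monoidal category is \emph{cartesian} if its unit is terminal and the resulting maps $X\leftarrow X\otimes Y\to Y$ always form a product diagram. The forgetful functor is an equivalence from cartesian symmetric monoidal categories and symmetric monoidal functors to categories with finite products and product-preserving functors \cite[Definition 2.4.0.1, Corollary 2.4.1.9]{HA}.

\item[(R4)] The subcategory $\Delta\subset\Cat$ is dense, and exhibits $\Cat$ as an accessible localization of $\Fun(\Delta\op,\An)$ \cite{JT}. Every small category is the localization of a poset at a set of arrows \cite{BK}, \cite[Tag 02MD]{Ker}.

\item[(R5)] Let $c\in\C$ and $K\in\Cat$. For $X\in\coCart_\C$, restriction along $k\mapsto(k,\mathrm{id}_c)$ is an equivalence
\[
\map_{\coCart_\C}(K\times\C_{c/},X)\simeq\map(K,X_c).
\]
This is the Yoneda lemma for coCartesian fibrations, a special case of the dual of \cite[Theorem 4.5]{GHN}.
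\end{enumerate}

The next two definitions are those of \cite[Section 3]{Ram22}.

\begin{defn}\label{def:P}
Let $P_0:\Cat\to\PrL$ send $\C$ to the free cocompletion $\Fun(\C,\An)$ of $\C\op$, with the functoriality and symmetric monoidal structure given by its universal property \cite[Remark 4.8.1.8]{HA}. Let $U:\Mod_\Cat(\PrL)\to\PrL$ be the forgetful functor, which is lax symmetric monoidal and right adjoint to the symmetric monoidal functor $-\otimes\Cat$. Put
\[
P\lin=P_0\otimes\Cat,\qquad P=UP\lin,
\]
and let $\eta:P_0\to P$ be the unit of the adjunction.
\pend
\end{defn}

By construction there is an equivalence, natural in $\C\in\Cat$ and $\M\in\PrL$,
\begin{equation}\label{eq:univ}
\map_{\PrL}(P(\C),\M)\simeq\map\big(\C\op,\Fun^{\mathrm L}(\Cat,\M)\big).
\end{equation}
For each $\C$ we identify $P(\C)$ with $\Fun(\C,\Cat)$ by $X\otimes K\mapsto X(-)\times K$ \cite[Proposition 4.8.1.17]{HA}. Then $P(f)$ is left Kan extension along $f$. Indeed, this holds for $P_0(f)$ by \cite[Proposition 5.2.6.3]{HTT}, and the natural map $f_!(X\times K)\to f_!(X)\times K$ is invertible because $-\times K:\An\to\Cat$ preserves colimits.

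Let $\coCart\subset\Fun(\Delta^1,\Cat)$ be the subcategory of coCartesian fibrations and squares preserving coCartesian edges, and let $t:\coCart\to\Cat$ take a fibration to its base. Pullback makes $t$ a cartesian fibration. By (R1), the pullback functors have left adjoints, so $t$ is also a coCartesian fibration \cite[Corollary 5.2.2.5]{HTT}. Finite products in $\coCart$ are formed in $\Fun(\Delta^1,\Cat)$, so $t$ preserves them.

\begin{defn}\label{def:Q}
Let $Q:\Cat\to\PrL$ be the functor classified by the coCartesian fibration $t$. Its lax symmetric monoidal structure is the one corresponding under (R2) to
\[
t^\times:\coCart^\times\to\Cat^\times .
\]
Its linear lift is the induced lax symmetric monoidal functor
\[
Q\lin:\Cat\simeq\Mod_*(\Cat)\to\Mod_{Q(*)}(\PrL)\simeq\Mod_\Cat(\PrL).
\]
Thus $K\in\Cat\simeq Q(*)$ acts on $Q(\C)$ through the structure map $Q(*)\times Q(\C)\to Q(\C)$, which sends $X\to\C$ to $K\times X\to\C$.
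\pend
\end{defn}

The monoidal part of this definition presupposes that $t^\times$ is a coCartesian fibration, and that the structure it classifies lands in $(\PrL)^\otimes$. Both facts will come out of the proof. For now we only use the underlying functor $Q$. Passing to left adjoints in (R1) gives
\begin{equation}\label{eq:weak}
Q(f)\circ\Un_\C\simeq\Un_\D\circ P(f)\qquad\text{for each }f:\C\to\D,
\end{equation}
with no claim of coherence in $f$.

\section{Rigidity of the underlying functor}\label{sec:rigid}

\begin{prop}\label{prop:rigid}
Let $F:\Cat\to\PrL$ be a functor. Let $\alpha_\C:P(\C)\to F(\C)$ be equivalences such that $F(f)\alpha_\C\simeq\alpha_\D P(f)$ for each $f:\C\to\D$. Then the natural transformations $\beta:P\to F$ with each $\beta_\C$ homotopic to $\alpha_\C$ form a contractible component of $\map(P,F)$.
\end{prop}

\begin{proof}
Let $\Pos\subset\Cat$ be the full subcategory of posets. By \eqref{eq:univ}, $P$ preserves colimits. By (R4) it is therefore left Kan extended from $\Delta$, and hence from $\Pos$ \cite[Proposition 4.3.2.8]{HTT}. The end formula for natural transformations \cite[Proposition 5.1]{GHN} gives
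\[
\map(P,F)\simeq\map(P|_\Pos,F|_\Pos)\simeq\lim_{f:I\to J}\map_{\PrL}(P(I),F(J)),
\]
where the limit runs over the twisted arrow category of $\Pos$. By hypothesis, the components of the functors $\alpha_JP(f)$ form a subdiagram. Its limit consists of those $\beta$ with $\beta_I\simeq\alpha_I$ for all posets $I$.

Each of these components is contractible. To see this, we may replace $\alpha_JP(f)$ by $P(f)$. By \eqref{eq:univ} and (R4), restriction is an inclusion of components
\[
\map_{\PrL}(P(I),P(J))\hookrightarrow\map(I\op\times\Delta\times J,\Cat).
\]
It sends $P(f)$ to the functor $(i,[n],j)\mapsto\map_J(f(i),j)\times[n]$. This functor lands in the full subcategory of $\Cat$ on $\emptyset$ and the $[n]$, which is a $1$-category whose only isomorphisms are identities. Its anima of automorphisms is therefore contractible, as claimed.

So the $\beta$ that agree with $\alpha$ on posets form a contractible anima. It remains to see that such a $\beta$ agrees with $\alpha$ on every $\C$. Choose a localization $\ell:I\to\C$ with $I$ a poset, using (R4). Then
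\[
\beta_\C P(\ell)\simeq F(\ell)\beta_I\simeq F(\ell)\alpha_I\simeq\alpha_\C P(\ell).
\]
By \eqref{eq:univ}, precomposition with $P(\ell)$ is an inclusion of components. Hence $\beta_\C\simeq\alpha_\C$.
\end{proof}

By \eqref{eq:weak}, the proposition applies to $Q$. We obtain a unique natural equivalence of underlying functors $\Un:P\simeq Q$ with components $\Un_\C$.

\begin{rmk}
The proposition also applies to the functor obtained from the contravariant $\Fun(-,\Cat)$ by passing to left adjoints. So it does not matter which of the two covariant functorialities of $\Fun(-,\Cat)$ one uses to read Theorem~\ref{thm:A}.
\pend
\end{rmk}

\section{The metacosmic statement}\label{sec:meta}

Let $\E^\otimes\to\Cat^\times$ correspond to the lax symmetric monoidal functor $P$ under (R2). The natural equivalence $\Un$ identifies $\E$ with $\coCart$ over $\Cat$. This gives $\coCart$ a symmetric monoidal structure $\boxtimes$. By (R2) and Definition~\ref{def:P}, it has the following properties.
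\begin{enumerate}
\item[(a)] The functor $t$ is symmetric monoidal, and $t$-coCartesian edges are stable under $\boxtimes$.
\item[(b)] The functor $\boxtimes:\coCart_\C\times\coCart_\D\to\coCart_{\C\times\D}$ preserves colimits in each variable.
\item[(c)] The full symmetric monoidal subcategory $\coCart_*$ is $P(*)=\Cat$ with its cartesian structure.
\end{enumerate}

\begin{prop}\label{prop:cart}
The symmetric monoidal structure $\boxtimes$ is cartesian.
\end{prop}

\begin{proof}
By (c), the unit is the fibration $*\to*$, which is terminal in $\coCart$. The two projections therefore define a map
\[
\gamma_{X,Y}:X\boxtimes Y\to X\times Y,
\]
natural in $X,Y\in\coCart$, and we must show that it is invertible. By (c), it is invertible when $X$ and $Y$ lie over $*$.

Fix $\C$ and $\D$. Since $t$ is symmetric monoidal and preserves products, $\gamma$ restricts to a transformation between two functors
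\[
\boxtimes,\ \times:\coCart_\C\times\coCart_\D\to\coCart_{\C\times\D}.
\]
The first preserves colimits in each variable by (b). So does the second: colimits are computed fiberwise by (R1), we have $(X\times Y)_{(c,d)}=X_c\times Y_d$, and $\Cat$ is cartesian closed.

View $c\in\C$ as a functor $*\to\C$, and write $c_!$ for $t$-coCartesian transport along it. The category $P(\C)$ is generated under colimits by the objects $\map(c,-)\otimes K=P(c)(K)$, so $\coCart_\C$ is generated under colimits by the objects $c_!K$. It thus suffices to treat $X=c_!K$ and $Y=d_!L$, where $K,L\in\Cat$.

Apply naturality of $\gamma$ to the $t$-coCartesian edges $K\to c_!K$ and $L\to d_!L$:
\[
\begin{tikzcd}
K\boxtimes L\ar[r]\ar[d,"\gamma"',"\simeq"] & c_!K\boxtimes d_!L\ar[d,"\gamma"]\\
K\times L\ar[r] & c_!K\times d_!L .
\end{tikzcd}
\]
The top edge is $t$-coCartesian by (a). By (R5), the edge $K\to c_!K$ is the inclusion $K\to K\times\C_{c/}$, and likewise for $L$. The bottom edge is therefore the inclusion
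\[
K\times L\to K\times L\times(\C\times\D)_{(c,d)/},
\]
which is $t$-coCartesian by (R5) again. By cancellation, the right edge is $t$-coCartesian. It lies over an equivalence, so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:cart} and (R3), the equivalence $\E\simeq\coCart$ over $\Cat$ extends to a symmetric monoidal equivalence
\[
\E^\otimes\simeq\coCart^\times\qquad\text{over }\Cat^\times .
\]
In particular, $t^\times$ is a coCartesian fibration. By (R2), we have refined $\Un$ to an equivalence $P\simeq Q$ of lax symmetric monoidal functors.

The same two facts (R2) and (R3) show that the forgetful map from monoidal equivalences $P\simeq Q$ to plain natural equivalences is an equivalence of anima. Uniqueness therefore follows from Proposition~\ref{prop:rigid}.

We turn to linearity. Since $P$ lands in the suboperad $(\PrL)^\otimes$, so do $Q$ and $\Un$. Moreover $\Un_*$ identifies the commutative algebras $\Cat$ and $Q(*)$, so $Q\lin$ is defined. The adjunction $(-\otimes\Cat)\dashv U$ is symmetric monoidal, so it induces an adjunction on lax symmetric monoidal functors out of $\Cat$ \cite[Section 7.3.2]{HA}. Hence $\Un\circ\eta:P_0\to UQ\lin$ is adjoint to a monoidal transformation
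\[
\Psi:P\lin\to Q\lin .
\]
Write $\mu^P$ and $\mu^Q$ for the structure maps at the pair $(*,\C)$. Naturally in $X\in P_0(\C)$ and $K\in\Cat$, we have
\[
\Psi_\C(X\otimes K)\simeq\mu^Q(\Un_*K,\Un_\C\eta X)\simeq\Un_\C\,\mu^P(K,\eta X)\simeq\Un_\C(X\otimes K).
\]
The three steps use the definition of the action on $Q\lin$, monoidality of $\Un$, and the definition of $P$. By the universal property of the tensor product, $U\Psi_\C\simeq\Un_\C$. Thus $\Psi$ is an equivalence, and $U\Psi\simeq\Un$ as monoidal transformations by uniqueness. Composing with $\Mod_\Cat(\PrL)\to\Mod_\Cat(\CAT)$ gives the last assertion.
\end{proof}

\section{The macrocosmic statement}\label{sec:macro}

By Day convolution we mean the structure obtained from the universal property of presheaves. That is, we take the presentably $\Oo$-monoidal structure on $\Fun(\C,\An)$ for which the Yoneda embedding is $\Oo$-monoidal \cite[Proposition 4.8.1.10, Remark 4.8.1.13]{HA}, and tensor it with $\Cat$.

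\begin{proof}[Proof of Theorem~\ref{thm:B}]
Regard $\C$ as an operad map $\Oo^\otimes\to\Cat^\times$. Theorem~\ref{thm:A} gives an equivalence of $\Oo$-algebras $P\lin\circ\C\simeq Q\lin\circ\C$. The source is Day convolution by construction. The $\Oo$-monoidal category underlying the target is
\[
\Oo^\otimes\times_{\Cat^\times}\coCart^\times\ \subset\ \Oo^\otimes\times_{\Cat^\times}\Fun(\Delta^1,\Cat)^\times=(\Cat_{/\C})^\otimes .
\]
An operation $X_1\times\dots\times X_n\to Y$ between coCartesian fibrations lies in this suboperad exactly when it preserves coCartesian edges. This can be tested one variable at a time, since a tuple of coCartesian edges is a composite of such tuples with at most one non-identity entry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The monoidal transformation $\eta$ has as components the full inclusions $\Fun(\C,\An)\subset\Fun(\C,\Cat)$. So $P_0$ corresponds under (R2) to the full suboperad of $\E^\otimes$ on the anima-valued functors. The equivalence $\E^\otimes\simeq\coCart^\times$ carries this onto the full suboperad of left fibrations, which proves the first claim. For the second, evaluate on $X$ and use $\LFib_X=\An_{/X}$.
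\end{proof}

\end{document}
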